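\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fil}{\mathrm{Fil}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Commutative Locally Nash Groups]{A Short Proof of the Classification of Connected Commutative Locally Nash Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Bao-Chen-Hu which describes the category of connected commutative locally Nash groups by linear data. An elementary lemma on derivations and Weil's theorem on birational group laws replace the algebraization theorem of Hrushovski-Pillay. Chow's theorem and a single theta function replace the study of extensions of abelian varieties.
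\end{abstract}

\maketitle

\section{Introduction}

A Nash function is a real analytic function, on an open semi-algebraic set, which is algebraic over the polynomials. Gluing possibly infinitely many charts by Nash maps gives a locally Nash manifold. A map of such manifolds is locally Nash if it is given by Nash functions near every point, and the group objects in this category are the locally Nash groups. The connected commutative ones were classified in dimension one by Madden and Stanton \cite{MS}, and in dimension two by Baro, de Vicente and Otero \cite{BVO3}. Building on \cite{BC}, Bao, Chen and Hu \cite{BCH} settled all dimensions. The purpose of this article is to give a simpler proof of their classification.

For a real connected commutative algebraic group $\sG$, write $\tilde{\sG}$ for the universal covering of the identity component $\sG(\R)^0$. It is a locally Nash group, and the first step is the following converse.

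\begin{prp}\label{algebraization}
Up to locally Nash isomorphism, the groups $\tilde{\sG}$ exhaust the simply connected commutative locally Nash groups.
\end{prp}

We recall the linear data of \cite{BCH}. Let $\g_0$ be a finite-dimensional real vector space with subspaces $\Fil^v\g_0\subseteq\Fil^a\g_0$. We drop the subscript $0$ to denote complexifications, and write $\sigma$ for complex conjugation. Let $\Lambda_r$ be a $\sigma$-stable $\Q$-subspace of $\g$, and let $\Pi_r$ be its image in $W:=\g/\Fil^a\g$. The pair $(\g_0,\Lambda_r)$ is called a \emph{filtered polarizable rational space} if
\begin{itemize}
\item[(F1)] $\Lambda_r$ meets $\Fil^v\g$ trivially;
\item[(F2)] the natural map $(\Lambda_r\cap\Fil^a\g)\otimes_\Q\C\to\Fil^a\g/\Fil^v\g$ is bijective;
\item[(F3)] the natural map $\Pi_r\otimes_\Q\R\to W$ is bijective;
\item[(F4)] some positive definite symmetric form $S$ on $\g_0/\Fil^a\g_0$ has a Hermitian extension $H$ to $W$ whose imaginary part is rational on $\Pi_r\times\Pi_r$.
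\end{itemize}
Our Hermitian forms are linear in the first variable, so $\operatorname{Im}H$ is the form $E$ of \cite{BCH}. Morphisms are the real linear maps which respect $\Fil^v$ and $\Fil^a$ and whose complexifications respect $\Lambda_r$.

\begin{thm}[{\cite[Theorem 1.3]{BCH}}]\label{main1}
Simply connected commutative locally Nash groups and filtered polarizable rational spaces form equivalent categories.
\end{thm}

Let $\mathcal D$ be the category of triples $(\g_0,\Lambda_r,\Gamma)$, in which $(\g_0,\Lambda_r)$ is as above and $\Gamma$ is a discrete subgroup of $\g_0$. Its morphisms are required to respect $\Gamma$ as well.

\begin{thm}[{\cite[Theorem 1.4]{BCH}}]\label{main2}
Connected commutative locally Nash groups form a category equivalent to $\mathcal D$.
\end{thm}

The proof in \cite{BCH} has two substantial parts, and we replace both.

The first is Proposition \ref{algebraization}. It is deduced there from \cite[Theorem A]{HP}, which rests on the group configuration theorem of model theory. An analytic approach was developed in \cite{BVO1,BVO2}. Its core, \cite[Theorem 1]{BVO1}, turns an algebraic addition theorem into a rational one. Following an idea of Schwarz, its proof adjoins translates of a chart until the coefficients of certain minimal polynomials depend only on $x+y$. It then builds a field stable under small translations and applies a theorem of Bochner on separately rational functions. We keep the idea of Schwarz but adjoin derivatives instead of translates. The required field is then given by one formula, and the rational addition theorem follows from three applications of a standard lemma of linear algebra. This argument (Lemma \ref{addition}) is the main new point of the article.

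The second part is the classification of real commutative algebraic groups. In \cite{BCH} it passes through an auxiliary category of $6$-tuples, and uses the computation of $\operatorname{Ext}(\sA,\sG_a)$ and $\operatorname{Ext}(\sA,\sG_m)$, the results of \cite{BC}, and GAGA for principal bundles. Over $\C$, such a classification is also contained in the work of Barbieri-Viale \cite{Ba}, which extends that of Deligne \cite[Section 10.1]{De}. We use none of these results. Morphisms are obtained by applying Chow's theorem to a graph. Objects are obtained from the classical theta quotients which appear, in dimension two, in \cite{BVO3} and \cite[Section 7]{BCH}.

Apart from the foundations of algebraic groups and Nash functions, we quote four textbook theorems, those of Chevalley, Riemann-Lefschetz, Chow and Weil. Each is stated before it is used. Two short arguments are taken from \cite{BCH} and reproduced in full: the Zariski closure argument in Proposition \ref{maps}, and the passage from Theorem \ref{main1} to Theorem \ref{main2}. We do not revisit the further criteria in \cite{BCH} for a group to be Nash or affine.

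Section \ref{rcag} treats algebraic groups. Proposition \ref{algebraization} and Theorem \ref{main1} are proved in Section \ref{scclng}, and Theorem \ref{main2} in Section \ref{cclng}. The last section illustrates the constructions in low dimensions.

\section{Classification of real commutative algebraic groups}\label{rcag}

In this section, we attach linear data to an algebraic group, and then recover homomorphisms and groups from these data. We need three classical theorems.

\begin{itemize}
\item (Chevalley; see \cite{Con,Mi}.) A connected commutative complex algebraic group has a unique connected affine subgroup $\sL$ whose quotient $\sA$ is an abelian variety. It contains every connected affine subgroup, and $\sL\cong\C^p\times(\C^\times)^q$ for some $p,q$.
\item (Riemann-Lefschetz; see \cite[Section 3]{Mu}.) A complex torus $W/\Pi$ is an abelian variety if and only if it has a Riemann form, that is, a positive definite Hermitian form $H$ with $\operatorname{Im}H(\Pi,\Pi)\subseteq\Z$. Given $H$, there are an entire function $\theta\neq0$ on $W$ and constants $c_\lambda\in\C^\times$ with
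\begin{equation}\label{theta}
\theta(w+\lambda)=c_\lambda\, e^{\pi H(w,\lambda)}\,\theta(w)\qquad(\lambda\in\Pi).
\end{equation}
\item (Chow; see \cite{Se} and \cite[Chapter 1, Section 3]{GH}.) On a smooth complex projective variety, closed analytic subsets are algebraic, meromorphic functions are rational, and holomorphic maps to algebraic varieties are regular.
\end{itemize}

Let $\sG$ be a real connected commutative algebraic group with Lie algebra $\g_0$. Apply Chevalley's theorem to $\sG_\C$, and let $\Fil^a\g$ and $\Fil^v\g$ be the Lie algebras of $\sL$ and of its unipotent part $\C^p$. Let $\Lambda$ be the kernel of the surjection $\exp:\g\to\sG(\C)$. All three are $\sigma$-stable. We put
\[
D(\sG):=(\g_0,\Q\Lambda).
\]

This is a filtered polarizable rational space. Indeed, $\Lambda\cap\Fil^a\g$ is the subgroup $0\oplus(2\pi\sqrt{-1}\,\Z)^q$ of $\C^p\oplus\C^q$, which gives (F1) and (F2). The image of $\Lambda$ in $W$ is the period lattice of $\sA$, which gives (F3). If $H$ is a Riemann form of $\sA$, then $H(w,w')+H(\sigma w',\sigma w)$ is a Riemann form which is real on real vectors. This gives (F4).

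When two groups are involved, we distinguish their data by subscripts. A real linear map and its complexification are denoted by the same letter.

\begin{prp}\label{hom}
A real linear map $\varphi:\g_{0,1}\to\g_{0,2}$ is the differential of a homomorphism of real algebraic groups $\sG_1\to\sG_2$ if and only if it respects the filtrations and $\varphi(\Lambda_1)\subseteq\Lambda_2$.
\end{prp}

\begin{proof}
The conditions are necessary, since homomorphisms commute with $\exp$ and preserve connected affine subgroups and unipotent subgroups.

Conversely, such a $\varphi$ induces a holomorphic homomorphism $\Phi:\sG_1(\C)\to\sG_2(\C)$ commuting with $\sigma$. It maps the unipotent part of $\sL_1$ linearly to that of $\sL_2$. It also maps the torus of $\sL_1$ to that of $\sL_2$, because their Lie algebras are spanned by $\Lambda_i\cap\Fil^a\g_i$. Holomorphic homomorphisms of algebraic tori are given by monomials. Hence the graph $\mathsf N$ of $\Phi|_{\sL_1}$ is an algebraic subgroup of $(\sG_1\times\sG_2)_\C$.

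The map $g\mapsto(g,\Phi(g))$ descends to a holomorphic map
\[
\sA_1\longrightarrow(\sG_1\times\sG_2)_\C/\mathsf N .
\]
By Chow's theorem it is regular, so its image is Zariski closed. The preimage of this image in $(\sG_1\times\sG_2)_\C$ is the graph of $\Phi$, which is therefore an algebraic subgroup. Its projection to $\sG_{1,\C}$ is a bijective homomorphism in characteristic zero, hence an isomorphism. Thus $\Phi$ is regular. It is defined over $\R$ because it commutes with $\sigma$.
\end{proof}

To construct groups, we need functions with prescribed periods.

\begin{lem}\label{periods}
Let $W/\Pi$ be an abelian variety and let $\rho:\Pi\to\C$ be a homomorphism. There are meromorphic functions $f$ and $g\ne0$ on $W$ such that
\[
f(w+\lambda)=f(w)+\rho(\lambda),\qquad g(w+\lambda)=e^{\rho(\lambda)}g(w)\qquad(\lambda\in\Pi).
\]
\end{lem}

\begin{proof}
Extend $\rho$ to a real linear map $W\to\C$, and split it into its complex linear and anti-linear parts. Since $H$ is non-degenerate, this gives $\rho(w)=\ell(w)+\pi H(b,w)$ with $\ell$ complex linear and $b\in W$. By \eqref{theta}, we may take
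\[
f(w)=\ell(w)+\frac{\partial_b\theta(w)}{\theta(w)},\qquad g(w)=e^{\ell(w)}\,\frac{\theta(w+b)}{\theta(w)},
\]
where $\partial_b$ is the derivative in the direction $b$.
\end{proof}

\begin{prp}\label{existence}
Every filtered polarizable rational space $(\g_0,\Lambda_r)$ is isomorphic to $D(\sG)$ for some real connected commutative algebraic group $\sG$.
\end{prp}

\begin{proof}
By (F2) and (F3), $\Lambda_r$ has finite dimension over $\Q$. Let $\Lambda$ be the subgroup generated by a basis and its conjugate. By (F2), a basis of $\Lambda\cap\Fil^a\g$ is a complex basis of a complement of $\Fil^v\g$ in $\Fil^a\g$. By (F3), the image $\Pi$ of $\Lambda$ in $W$ is a full lattice. So $\Lambda$ is discrete, and $P:=\g/\Lambda$ lies in an exact sequence of complex Lie groups
\[
0\to\sL\to P\to\sA\to0,
\]
where
\[
\sL=\Fil^a\g/(\Lambda\cap\Fil^a\g)=\Fil^v\g\times(\C^\times)^q,\qquad\sA=W/\Pi .
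\]
Identify $\Fil^v\g$ with $\C^p$, and give $\sL$ the algebraic structure of this product. We write its group law additively. By (F4), a multiple of $H$ is a Riemann form, so $\sA$ is an abelian variety. The conjugation $\sigma$ acts on the whole sequence. It is anti-regular on $\sA$ by Chow's theorem, and on $\sL$ because it is given there by linear forms and monomials in the conjugate coordinates.

Choose a real linear section of $\g_0\to\g_0/\Fil^a\g_0$. Its complexification induces a holomorphic homomorphism $\varepsilon:W\to P$ which lifts $W\to\sA$ and commutes with $\sigma$. Note that $\varepsilon(\Pi)\subseteq\sL$. Consider the equation
\begin{equation}\label{section}
h(w+\lambda)=h(w)+\varepsilon(\lambda)\qquad(\lambda\in\Pi)
\end{equation}
for a meromorphic map $h$ from $W$ to $\sL$. By this we mean a tuple of $p+q$ meromorphic functions, none of the last $q$ being identically zero. Since $\Pi$ is free, every homomorphism $\Pi\to\C^\times$ has the form $e^\rho$. So Lemma \ref{periods} solves \eqref{section}, one coordinate at a time. If $h$ is a solution, so are its translates $h(\,\cdot+c)$ and its conjugate $\sigma h\sigma$.

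The points at which a solution $h$ is a holomorphic map to $\sL$ form the preimage of a non-empty set $U_h\subseteq\sA$, which is Zariski open by Chow's theorem. By \eqref{section}, $\varepsilon-h$ descends to a holomorphic section $s_h:U_h\to P$. This gives a chart
\[
U_h\times\sL\to P,\qquad(a,l)\mapsto s_h(a)+l .
\]
By translation the sets $U_h$ cover $\sA$, and finitely many of them suffice. For any solutions $h,h',h''$, the maps
\begin{align*}
s_h(a)-s_{h'}(a)&=h'(a)-h(a),\\
s_h(a)-s_{h'}(b)-s_{h''}(a-b)&=h''(a-b)-h(a)+h'(b)
\end{align*}
take values in $\sL$, and their coordinates are meromorphic on $\sA$ and on $\sA\times\sA$, respectively. (The right sides are evaluated on any lifts of $a,b$ to $W$.) So these maps are rational, and they are regular wherever they are holomorphic.

The first line shows that the charts make $P$ an algebraic variety, Zariski locally a product over $\sA$ with fiber $\sL$. The second shows that subtraction is regular. Thus $P$ is a connected algebraic group, and the exact sequence above is algebraic. This is the usual description of an extension by a rational factor system, cf. \cite[Chapter VII]{Ser}.

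Finally, $\sigma(s_h(a)+l)=s_{\sigma h\sigma}(\sigma a)+\sigma l$, so $\sigma$ is an anti-regular involution of the group $P$. As algebraic groups are quasi-projective, $\sigma$ defines a real form $\sG$ of $P$. Its Lie algebra is $\g_0$, and the kernel of its complex exponential map is $\Lambda$. By the uniqueness in Chevalley's theorem, its filtration is the given one.
\end{proof}

\section{Classification of simply connected commutative locally Nash groups}\label{scclng}

In this section, we prove Proposition \ref{algebraization} and Theorem \ref{main1}. Nash germs are closed under differentiation, composition and local inversion \cite[Section 2.9 and Chapter 8]{BCR}. Since translations are locally Nash, a homomorphism of locally Nash groups is locally Nash as soon as it is Nash near the identity. We identify a simply connected commutative Lie group with its Lie algebra, so that continuous homomorphisms become linear maps. In particular $\tilde\sG=\g_0$.

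We start from the linear disjointness of constants, a standard fact of differential algebra (see \cite[Chapter II]{Ko}). Juxtaposition of fields denotes their compositum.

\begin{lem}\label{constants}
Let $\Omega$ be a field with a family of derivations, and let $C$ be their common kernel. Let $F$ be a subfield stable under the derivations, and put $k=F\cap C$. Then $F$ and $C$ are linearly disjoint over $k$. In particular,
\begin{itemize}
\item[(i)] an element of $C$ which is algebraic over $F$ is algebraic over $k$;
\item[(ii)] $F\cap CE=kE$ for every subfield $E$ of $F$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $c_1,\dots,c_m\in C$ are linearly independent over $k$ but not over $F$. Take a shortest relation $\sum f_ic_i=0$ over $F$, with one coefficient equal to $1$. Applying a derivation gives a shorter relation, which must be trivial. So all $f_i$ lie in $k$, a contradiction.

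For (i), apply this to the powers of the element. For (ii), let $f\in F\cap CE$. Write $f\sum c_ib_i=\sum c_ia_i$, where the $c_i\in C$ are linearly independent over $k$, the $a_i,b_i$ lie in $kE$, and some $b_i\ne0$. Then $fb_i=a_i$ for all $i$, so $f\in kE$. The reverse inclusion is clear.
\end{proof}

Now let $G=(\R^n,+)$ carry a locally Nash group structure, and let $u=(u_1,\dots,u_n)$ be a Nash chart at $0$. Let $\M$ be the fraction field of the ring of real analytic germs at $0\in\R^n$. We have
\begin{equation}\label{law}
u(x+y)=\mu(u(x),u(y)),\qquad u(-x)=\iota(u(x))
\end{equation}
for Nash germs $\mu$ and $\iota$. Differentiating the first identity in $y$ at $y=0$ shows that each $\partial_ju_i$ is a Nash function of $u$. Hence
\[
K:=\R\bigl(u_i(\pm x),\ (\partial_ju_i)(\pm x)\ :\ 1\le i,j\le n\bigr)\subseteq\M
\]
is a finite extension of $\R(u)$, stable under $x\mapsto-x$. Each $\partial_j$ maps $\R(u)$ into $K$. Differentiating minimal polynomials over $\R(u)$, we see that it maps $K$ into $K$.

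We treat the three terms of an addition symmetrically. Let $\Omega$ be the fraction field of the ring of real analytic germs at the origin of the vector space
\[
\{(x,y,z)\in(\R^n)^3\ :\ x+y+z=0\}.
\]
For a subfield $E$ of $\M$, write $E_x=\{f(x):f\in E\}\subseteq\Omega$, and define $E_y$, $E_z$, $E_{x+y}$ likewise. Define a subfield $L$ of $\M$ by any one of the formulas
\begin{equation}\label{three}
L_z=K_xK_y\cap\M_z,\qquad L_x=K_yK_z\cap\M_x,\qquad L_y=K_zK_x\cap\M_y .
\end{equation}
They are equivalent, as one sees by permuting $x,y,z$. The derivatives in the directions $(v,-v,0)$ preserve $K_xK_y$, and their common kernel is $\M_z$. So the first formula has the form $k=F\cap C$ of Lemma \ref{constants}, and by symmetry so do the other two.

\begin{lem}\label{addition}
The field $K$ is a finite extension of $L$, and
\[
L_xL_y=L_xL_{x+y}=L_yL_{x+y}.
\]
\end{lem}

\begin{proof}
Like $K$, the field $L$ is stable under $x\mapsto-x$. Thus $L_z=L_{x+y}$.

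Let $f\in L$. Clearing denominators, we get $f(x+y)Q=P$, where $P$ and $Q\ne0$ are finite sums of terms $a(x)b(y)$ with $a\in K$ and $b$ analytic. Expand this identity in $\M[[y]]$. The series $P$ and $Q$ have coefficients in $K$, and $f(x+y)$ has constant term $f(x)$. If $y^\alpha$ is a monomial of least degree occurring in $Q$, comparison of its coefficients gives $fQ_\alpha=P_\alpha$. Hence $L\subseteq K$.

By \eqref{law}, $u_i(z)$ is algebraic over $K_xK_y$. By Lemma \ref{constants}(i), it is algebraic over $L_z$. So $K$ is finite over $L$.

We now know that $L_z$ lies in both $K_z$ and $K_xK_y$. Lemma \ref{constants}(ii), applied to the second formula of \eqref{three}, gives
\[
L_z\subseteq K_yK_z\cap\M_xK_y=L_xK_y .
\]
Applied to the third formula, it then gives
\[
L_z\subseteq K_zK_x\cap\M_yL_x=L_yL_x .
\]
Permuting $x,y,z$, we conclude that $L_xL_y=L_xL_z=L_yL_z$.
\end{proof}

Recall Weil's theorem (\cite{We}; see also \cite[Section 5.1, Theorem 5]{BLR}). Let $X$ be a smooth geometrically irreducible real variety. Let $m:X\times X\dashrightarrow X$ be an associative rational map such that $(a,b)\mapsto(a,m(a,b))$ and $(a,b)\mapsto(m(a,b),b)$ are birational. Then there is a birational map over $\R$ from $X$ to a connected algebraic group which carries $m$ to the group law.

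\begin{proof}[Proof of Proposition \ref{algebraization}]
By Lemma \ref{addition}, $L$ is finitely generated of transcendence degree $n$ over $\R$. So it is the function field of a smooth real variety $X$, which is geometrically irreducible because $-1$ is not a square in $\M$. As $x$ and $y$ are independent variables, $L_x$ and $L_y$ are linearly disjoint over $\R$, and $L_xL_y$ is the function field of $X\times X$.

By Lemma \ref{addition}, the substitution $f\mapsto f(x+y)$ defines a rational map $m:X\times X\dashrightarrow X$ satisfying both birationality conditions. It is associative and commutative because addition is. Weil's theorem gives a real connected commutative algebraic group $\sG$ of dimension $n$ with function field $L$, whose group law pulls $f$ back to $f(x+y)$.

Let $f_1,\dots,f_N\in L$ be the coordinates of a non-empty affine open subset of $\sG$. They are quotients of analytic functions on a ball $B$ around $0$. So they define an analytic map $\gamma:B'\to\sG(\R)$ on a dense open subset $B'$ of $B$. The identity
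\[
\gamma(x+y)=\gamma(x)+\gamma(y)
\]
holds generically by construction, hence by continuity whenever $x,y,x+y\in B'$. For a fixed $a\in B'$, the formula $\gamma(x)=\gamma(x+a)-\gamma(a)$ extends $\gamma$ to an analytic local homomorphism near $0$. Thus $\gamma=\exp\circ\varphi$ near $0$, for a linear map $\varphi:G\to\tilde\sG$.

If $\varphi(v)=0$, then $\partial_v$ kills all $f_i$, hence $L$, hence its algebraic extension $K$. Since $u$ is a chart, $v=0$. So $\varphi$ is bijective. The coordinates of $\gamma$ in an affine neighborhood of the identity of $\sG$ are analytic germs belonging to $L$, and so they are algebraic over $\R(u)$. Therefore $\varphi$ is Nash near $0$, and so is its inverse.
\end{proof}

It remains to determine the morphisms. The implication from (a) to (b) below is \cite[Proposition 4.2]{BCH}, and we follow its proof.

\begin{prp}\label{maps}
Let $\sG_1,\sG_2$ be real connected commutative algebraic groups. For a real linear map $\varphi:\g_{0,1}\to\g_{0,2}$, the following are equivalent:
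\begin{itemize}
\item[(a)] $\varphi$ is a locally Nash map $\tilde\sG_1\to\tilde\sG_2$;
\item[(b)] for some integer $m\geq1$, the map $m\varphi$ is the differential of a homomorphism of real algebraic groups $\sG_1\to\sG_2$;
\item[(c)] $\varphi$ is a morphism $D(\sG_1)\to D(\sG_2)$.
\end{itemize}
\end{prp}

\begin{proof}
Since $\Lambda_1$ is finitely generated, (b) and (c) are equivalent by Proposition \ref{hom}. Since multiplication by $m$ is a locally Nash automorphism of $\tilde\sG_2$, (b) implies (a).

Assume (a), and let $\mathsf Z\subseteq\sG_1\times\sG_2$ be the Zariski closure of the image of $x\mapsto(\exp x,\exp\varphi(x))$. It is a connected real algebraic subgroup. By the identity theorem, it is also the Zariski closure of the image of a small ball in a Nash chart at $0$. That image is semi-algebraic of dimension $\dim\sG_1$, and Zariski closure preserves dimension \cite[Section 2.8]{BCR}. So the Lie algebra of $\mathsf Z$, which contains the graph of $\varphi$, equals this graph. Hence the projection $p_1:\mathsf Z\to\sG_1$ is an isogeny. If $m$ is its degree, then $mp_2:\mathsf Z\to\sG_2$ factors through $p_1$. The resulting homomorphism $\sG_1\to\sG_2$ has differential $m\varphi$.
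\end{proof}

Taking $\varphi$ bijective, we see that $\tilde\sG_1$ and $\tilde\sG_2$ are isomorphic exactly when $\sG_1$ and $\sG_2$ are isogenous. This recovers \cite[Proposition 1.2]{BCH}.

\begin{proof}[Proof of Theorem \ref{main1}]
For each simply connected commutative locally Nash group $G$, choose an isomorphism $G\cong\tilde\sG$ by Proposition \ref{algebraization}. Send $G$ to $D(\sG)$, and send a homomorphism to its underlying linear map. By the equivalence of (a) and (c) in Proposition \ref{maps}, this is a well-defined and fully faithful functor. It is essentially surjective by Proposition \ref{existence}.
\end{proof}

Proposition \ref{maps}, applied to the identity of $G$, also shows that the resulting data on the Lie algebra of $G$ do not depend on the choices.

\section{Classification of connected commutative locally Nash groups}\label{cclng}

We pass to connected groups as in \cite[Section 5]{BCH}. Covering groups of a locally Nash group, and its quotients by discrete normal subgroups, are again locally Nash groups. Their atlases consist of the translates of a small chart at the identity (see \cite[Lemma 1]{MS} and \cite[Section 3]{BVO2}). Thus a connected commutative locally Nash group $G$ is the quotient of its universal covering $\tilde G=\g_0$ by a discrete subgroup $\Gamma$. We attach to $G$ the triple $(\g_0,\Lambda_r,\Gamma)$, where $(\g_0,\Lambda_r)$ corresponds to $\tilde G$.

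\begin{proof}[Proof of Theorem \ref{main2}]
Continuous homomorphisms $G_1\to G_2$ correspond bijectively to linear maps $\varphi:\tilde G_1\to\tilde G_2$ with $\varphi(\Gamma_1)\subseteq\Gamma_2$. The covering maps are Nash isomorphisms near the identity, so a homomorphism is locally Nash exactly when its lift $\varphi$ is. By Theorem \ref{main1}, this means that $\varphi$ is a morphism in $\mathcal D$. We therefore have a fully faithful functor. To realize a given triple, take the simply connected group corresponding to $(\g_0,\Lambda_r)$ and divide by $\Gamma$.
\end{proof}

\section{Examples in low dimensions}

Two charts on $\R$ show the roles of the fields in Lemma \ref{addition}.
\begin{itemize}
\item For $u=\sin x$, the field $\R(u)$ is too small to have a rational addition theorem. Here $K=L=\R(\sin x,\cos x)$, and $\sG=\mathrm{SO}(2)$.
\item For $u=\sqrt{1+x}$, the field $K=\R(\sqrt{1+x},\sqrt{1-x})$ is too large. The extension $K_xK_y$ of $\R(x,y)$ is unramified along the lines $x+y=\pm1$, so $L$ contains none of the three quadratic extensions of $\R(x)$ in $K$. Thus $L=\R(x)$, and $\sG$ is the additive group.
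\end{itemize}

In dimension two, let $\sA=\C/\Pi$ be an elliptic curve and let $p+q=1$. Up to the exponential of a quadratic polynomial, $\theta$ may be taken to be the Weierstrass sigma function $\sigma_\Pi$. Up to linear terms and exponential factors, the functions of Lemma \ref{periods} are then $b\,\zeta_\Pi(w)$ and $\sigma_\Pi(w+b)/\sigma_\Pi(w)$, where $\zeta_\Pi=\sigma_\Pi'/\sigma_\Pi$. These are the functions which describe the non-split extensions in \cite{BVO3} and \cite[Section 7]{BCH}.

\end{document}
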